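\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tpi}{\widetilde{\pi}}

\title[A log-free zero density estimate]{A short proof of the log-free zero
density estimate for Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the log-free zero density estimate of Brumley,
Thorner, and Zaman for the $L$-functions $L(s,\pi\times\pi_0)$, with $\pi_0$
fixed and $\pi$ in a family. The proof consists of one identity for Selberg
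sieve weights, one contour shift, and the Cauchy--Schwarz inequality. It uses
no power sums, no large sieve inequality, and no bound for the size of the
family. It is unconditional, and the exponent is quadratic in the degree.
\end{abstract}

\maketitle

\section{Statement of the main result}

Linnik's bound for the least prime in an arithmetic progression \cite{Linnik}
replaces the generalized Riemann hypothesis by a count of its possible
exceptions. The count must be log-free, so that it remains bounded when the
distance to the line $\re(s)=1$ is the reciprocal of the logarithm of the
conductor. This paper concerns estimates of this kind for Rankin--Selberg
$L$-functions.

Write $\mathcal{A}(d)$ for the set of cuspidal automorphic representations of
$\mathrm{GL}_d(\mathbb{A}_{\Q})$ whose central character is unitary and trivial
on the positive reals, and $C(\pi)$ for the analytic conductor of $\pi$. Let
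$\mathcal{F}_m(Q)$ be any set of representations
$\pi\in\bigcup_{d\leq m}\mathcal{A}(d)$ with $C(\pi)\leq Q$. For
$\pi_0\in\mathcal{A}(m_0)$, put
\[
N_{\pi\times\pi_0}(\sigma,T)=\#\{\rho=\beta+i\gamma\colon
L(\rho,\pi\times\pi_0)=0,\ \beta\geq\sigma,\ |\gamma|\leq T\}.
\]
All zeros, trivial or not, are counted with multiplicity.

Kowalski and Michel \cite{KM} obtained a log-free estimate for trivial $\pi_0$,
assuming a bound toward the Ramanujan conjecture. For general $\pi_0$, Brumley,
Thorner, and Zaman \cite{BTZ} proved that
\begin{equation}
\label{eqn:BTZ}
\sum_{\pi\in\mathcal{F}_m(Q)}N_{\pi\times\pi_0}(\sigma,T)\ll_{m,m_0}
(C(\pi_0)QT)^{10^7(m_0m)^4(1-\sigma)},\qquad \tfrac12\leq\sigma\leq1,\quad
Q,T\geq1,
\end{equation}
provided that $\pi_0$ and the members of $\mathcal{F}_m(Q)$ satisfy an averaged
form of that conjecture. The hypothesis was removed by Thorner and Zaman
\cite{TZ} for trivial $\pi_0$, and by Pascadi and Thorner \cite{PT} in general.
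We prove the following.

\begin{thm}
\label{thm:main}
Let $\pi_0\in\mathcal{A}(m_0)$, let $Q,T\geq1$, and put $M=\max\{m,m_0\}$. If
$1/2\leq\sigma\leq1$, then
\[
\sum_{\pi\in\mathcal{F}_m(Q)}N_{\pi\times\pi_0}(\sigma,T)\ll_M
\big(\max\{C(\pi_0),Q\}\,T\big)^{520M^2(1-\sigma)}.
\]
In particular, \eqref{eqn:BTZ} holds unconditionally.
\end{thm}

\begin{remark}
The bound in \cite{PT} has $543M^3$ in place of $520M^2$. That paper treats
general number fields, whereas we work over $\Q$, the setting of
\eqref{eqn:BTZ}. Our constant is not optimized.
\end{remark}

The proofs in \cite{BTZ,PT,TZ} descend from that of Gallagher \cite{Gallagher}.
A lower bound for power sums converts each zero into a large value of a
Dirichlet polynomial over prime powers. A sifted large sieve inequality over
short intervals, combined with Gallagher's mean value lemma, limits the number
of large values. The result involves $\#\mathcal{F}_m(Q)$, which must then be
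bounded by a separate theorem.

We replace these steps by a single construction. To each $\pi$ and each sieve
level $z$ we attach a vector $V_{\pi,z}$, in such a way that the pairing of
$V_{\pi,z}$ with $V_{\pi',z'}$ is exactly $L(s,\pi\times\tpi')$ times a
Dirichlet polynomial (Lemma \ref{lem:identity}). We give a small level to the
members of the family and a large level to $\tpi_0$. A zero of
$L(s,\pi\times\pi_0)$ makes the corresponding pairing vanish. Once the constant
term is deleted, every zero therefore yields a vector that correlates with the
one fixed vector attached to $\tpi_0$. The same identity shows that the vectors
coming from different zeros are nearly orthogonal, so there cannot be many of
them. The argument covers the whole range $1/2\leq\sigma\leq1$ at once.

Several of the ideas are classical. For Dirichlet $L$-functions, the detection
of zeros by a mollifier together with a shorter sieve goes back to Selberg, and
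was developed by Motohashi \cite{Motohashi}, Jutila \cite{Jutila}, and Graham
\cite{Graham}. Our closest model is Heath-Brown's version
\cite[Section 11]{HB}. The proof in \cite{KM} also belongs to this tradition,
and it was left open in \cite{BTZ} how to adapt it to a twist by $\pi_0$. Our
use of the Cauchy--Schwarz inequality is the method of Hal\'asz and Montgomery
\cite{Montgomery}, and we derive orthogonality from $L(s,\pi\times\tpi')$ as
Duke and Kowalski \cite{DK} do. Lichtman and Pascadi \cite{LP} observed that
positive semi-definiteness in $(\pi,\pi')$ passes from the coefficients of
$\log L(s,\pi\times\tpi')$ to those of $L(s,\pi\times\tpi')$, and \cite{PT}
extends this idea to handle $1/L$. What we add is Lemma \ref{lem:identity},
which builds arbitrary sieve weights into this positivity, and the use of the
resulting vectors both to detect zeros and to count them.

\section{Properties of $L$-functions}

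\subsection{Rankin--Selberg $L$-functions}

Let $\pi\in\mathcal{A}(d)$ have conductor $N_\pi\leq C(\pi)$ and Satake
parameters $\alpha_{j,\pi}(p)$ for $p\nmid N_\pi$. Its contragredient $\tpi$
lies in $\mathcal{A}(d)$ and satisfies $C(\tpi)=C(\pi)$. For
$\pi'\in\mathcal{A}(d')$, we need only the following standard facts. For
(1) and (2), see \cite{GS,JPSS,JS,MW,Shahidi} and the summaries in
\cite[Section 2]{RS} and \cite[Chapter 5]{IK}. For (3), see
\cite[Theorem 1]{BH} and \cite[Lemma A.2]{Humphries}.

\begin{enumerate}
\item For $\re(s)>1$ we have
\[
L(s,\pi\times\tpi')=\prod_p\prod_{j=1}^{dd'}(1-\alpha_j(p)p^{-s})^{-1},
\qquad|\alpha_j(p)|\leq p,
\]
and both the product and its Dirichlet series converge absolutely. If
$p\nmid N_\pi N_{\pi'}$, the $\alpha_j(p)$ are the $dd'$ products
$\alpha_{i,\pi}(p)\overline{\alpha_{i',\pi'}(p)}$.

\item Let $\delta=1$ if $\pi=\pi'$ and $\delta=0$ otherwise. Then
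$(s-1)^{\delta}L(s,\pi\times\tpi')$ is entire and has polynomial growth in
vertical strips. There are an integer $N\geq1$ and complex numbers $\kappa_j$
with $\re(\kappa_j)\geq-1$ such that
\[
\Lambda(s)=(s(s-1))^{\delta}N^{s/2}L(s,\pi\times\tpi')
\prod_{j=1}^{dd'}\Gamma_{\R}(s+\kappa_j)
\]
is entire of order one and satisfies
$\Lambda(s)=W\overline{\Lambda(1-\overline{s})}$ with $|W|=1$. Here
$\Gamma_{\R}(s)=\pi^{-s/2}\Gamma(s/2)$.

\item For real $t$,
\[
C(\pi\times\tpi',t):=N\prod_{j=1}^{dd'}(1+|it+\kappa_j|)\ll_{d,d'}
C(\pi)^{d'}C(\pi')^{d}(1+|t|)^{dd'}.
\]
\end{enumerate}

We discard the ramified primes. Put
$\ell_\pi(p^k)=k^{-1/2}\sum_j\alpha_{j,\pi}(p)^k$ if $p\nmid N_\pi$ and
$k\geq1$, and put $\ell_\pi(n)=0$ for all other $n$. Define
\[
L_{\pi,\pi'}(s)=L(s,\pi\times\tpi')\prod_{p\mid N_\pi N_{\pi'}}
\prod_{j=1}^{dd'}(1-\alpha_j(p)p^{-s}).
\]
This function vanishes at every zero of $L(s,\pi\times\tpi')$, and by (1),
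\begin{equation}
\label{eqn:exp}
L_{\pi,\pi'}(s)=\exp\Big(\sum_{n\geq2}
\frac{\ell_\pi(n)\overline{\ell_{\pi'}(n)}}{n^s}\Big),\qquad\re(s)>1.
\end{equation}
The series converges absolutely, by positivity if $\pi=\pi'$ and then by the
Cauchy--Schwarz inequality in general. Let $\lambda_{\pi,\pi'}(n)$ and
$\mu_{\pi,\pi'}(n)$ be the Dirichlet coefficients of $L_{\pi,\pi'}$ and
$1/L_{\pi,\pi'}$. By \eqref{eqn:exp}, we have $\lambda_{\pi,\pi}(n)\geq0$.

\subsection{Conventions}

Implied constants may depend on $M$ from now on. Put $q=\max\{C(\pi_0),Q\}$. The
letters $\pi$ and $\pi'$ denote representations of degree at most $M$ and
analytic conductor at most $q$. This includes $\tpi_0$ and every member of
$\mathcal{F}_m(Q)$. Let
\[
H=(qT)^{2M^2},\qquad 0<\eta\leq\tfrac12,\qquad E=H^{\eta}.
\]
Until the last paragraph of Section \ref{sec:proof}, we assume that
\begin{equation}
\label{eqn:large}
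T\geq E_0\qquad\text{and}\qquad E\geq E_0,
\end{equation}
where $E_0\geq16$ is sufficiently large in terms of $M$. Up to that point, no
implied constant depends on $E_0$. Note that $H\geq E_0$ and $1/\log H\leq\eta$.
By (3),
\begin{equation}
\label{eqn:conductor}
C^*(t):=(N_\pi N_{\pi'})^{M^2}C(\pi\times\tpi',t)\ll
q^{4M^2}(1+|t|)^{M^2}\leq\frac{H^2}{T^3}\Big(1+\frac{|t|}{T}\Big)^{M^2}.
\end{equation}

\subsection{Preliminary estimates}

The next two lemmas are routine. The second includes Linnik's density lemma;
compare \cite[Lemma 3.1]{ST}.

\begin{lem}
\label{lem:left}
If $k\geq2$ is an integer and $s=\frac12-k+it$, then
\[
L_{\pi,\pi'}(s)\ll_k H^{2k+2}(1+|t|/T)^{M^2(k+1)}.
\]
\end{lem}

\begin{proof}
Here $1-\overline{s}=s+2k$, so the functional equation gives
\[
|L(s,\pi\times\tpi')|=N^k\,|L(s+2k,\pi\times\tpi')|\prod_j
\Big|\frac{\Gamma_{\R}(s+\kappa_j+2k)}{\Gamma_{\R}(s+\kappa_j)}\Big|.
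\]
Each quotient is a fixed polynomial of degree $k$ in $s+\kappa_j$, and
$|L(s+2k,\pi\times\tpi')|\leq\zeta(3/2)^{M^2}$ by (1). Hence
$L(s,\pi\times\tpi')\ll_kC(\pi\times\tpi',t)^k$. Since
$|1-\alpha_j(p)p^{-s}|\leq1+p^{k+1/2}\leq p^{k+1}$, we obtain
$L_{\pi,\pi'}(s)\ll_kC^*(t)^{k+1}$. Now apply \eqref{eqn:conductor}.
\end{proof}

\begin{lem}
\label{lem:right}
We have
\begin{equation}
\label{eqn:doubling}
L_{\pi,\pi}(1+\eta/2)\leq2H^{\eta/2}L_{\pi,\pi}(1+\eta).
\end{equation}
Moreover, let $K(y)=\eta^2/(\eta^2+y^2)$. If $|t|\leq T$, then
\begin{equation}
\label{eqn:Linnik}
\sum_{\substack{L(\rho,\pi\times\tpi')=0\\ \beta\geq1-\eta}}K(\gamma-t)\ll E.
\end{equation}
\end{lem}

\begin{proof}
Let $s=x+it$ with $1<x\leq2$ and $|t|\leq T$. The Hadamard factorization and
the functional equation give
$\re\frac{\Lambda'}{\Lambda}(s)=\sum_{\Lambda(\rho)=0}\re\frac1{s-\rho}$
(see \cite[Theorem 5.6]{IK}), and every term of this sum is positive. We bound
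$\re\frac{\Lambda'}{\Lambda}(s)$ from above factor by factor. If $\re(v)>0$,
then
\[
\re\frac{\Gamma'}{\Gamma}(v)\leq\re\frac{\Gamma'}{\Gamma}(v+1)
\leq\log(1+|v|)+O(1).
\]
If $|v|<1$, then $\re\frac{-v}{1-v}<\frac12$, so each factor
$(1-\alpha_j(p)p^{-s})^{-1}$ with $p\mid N_\pi N_{\pi'}$ contributes at most
$\frac12\log p$. Thus the ramified factors, the gamma factors, and $N^{s/2}$
together contribute at most $\frac12\log C^*(t)+O(1)$. As $T$ is large,
\eqref{eqn:conductor} yields
\begin{equation}
\label{eqn:Hadamard}
0\leq\sum_{\Lambda(\rho)=0}\re\frac1{s-\rho}\leq
\re\frac{L_{\pi,\pi'}'}{L_{\pi,\pi'}}(s)+\frac1{x-1}+\log H.
\end{equation}
In particular,
\begin{equation}
\label{eqn:logderiv}
\sum_{n\geq2}\frac{|\ell_\pi(n)|^2\log n}{n^x}
=-\frac{L_{\pi,\pi}'}{L_{\pi,\pi}}(x)\leq\frac1{x-1}+\log H.
\end{equation}
Integration over $1+\eta/2\leq x\leq1+\eta$ gives \eqref{eqn:doubling}.

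Now take $x=1+\eta$. By \eqref{eqn:exp}, \eqref{eqn:logderiv}, and the
Cauchy--Schwarz inequality, the right side of \eqref{eqn:Hadamard} is at most
$2/\eta+2\log H$. If $1-\eta\leq\beta\leq1$, then
$K(\gamma-t)\leq4\eta\re\frac1{s-\rho}$. The zeros of $\Lambda$ therefore
contribute at most $8+8\log E$ to \eqref{eqn:Linnik}. The remaining zeros come
from poles of the gamma factors, of which at most $M^2$ lie in $\re(s)\geq1/2$.
\end{proof}

\section{A sieve that detects zeros}

Our vectors are indexed by ordered tuples $\bn=(n_1,\dots,n_\nu)$ of integers
$n_i\geq2$, of any length $\nu\geq0$. Put $|\bn|=n_1\cdots n_\nu$. The empty
tuple $\emptyset$ has $|\emptyset|=1$, and only finitely many tuples share a
given value of $|\bn|$. Fix a smooth nonincreasing function $\phi$ that equals
$1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$, and let
\[
\phi_X(x)=\phi\Big(\frac{\log(x/X)}{\log H}\Big).
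\]
Thus $\phi_X(x)=1$ for $x\leq X/H$ and $\phi_X(x)=0$ for $x\geq X$.

\begin{prop}
\label{prop:sieve}
There are functions $V_{\pi,z}(\bn)$, one for each $\pi$ and each $z\geq H^2$,
with the following properties. First, $V_{\pi,z}(\emptyset)=1$ and
\begin{equation}
\label{eqn:small}
\sum_{\bn\neq\emptyset}\frac{|V_{\pi,z}(\bn)|^2}{|\bn|^{1+\eta}}
\leq4\Big(\frac Hz\Big)^{\eta/2}.
\end{equation}
Second, given $(\pi,z)$ and $(\pi',z')$, put
\[
S_X(s)=\sum_{\bn}\frac{V_{\pi,z}(\bn)\overline{V_{\pi',z'}(\bn)}}{|\bn|^s}\,
\phi_X(|\bn|).
\]
There is a Dirichlet polynomial $D(s)$, independent of $X$, such that if
$H^4zz'\leq X\leq H^{100}$, $-\frac12\leq\re(s)\leq1$, and $|\im(s)|\leq2T$,
then
\begin{align}
\label{eqn:trivial}
|S_X(s)|&\leq2X^{1+\eta-\re(s)},\\
\label{eqn:asymptotic}
S_X(s)&=L_{\pi,\pi'}(s)D(s)+O\Big(\frac1H+\one_{\pi=\pi'}\,
X^{1+\eta-\re(s)}\frac{\eta^2}{|1-s|^2}\Big).
\end{align}
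In \eqref{eqn:asymptotic}, the last term is absent if $\pi\neq\pi'$, and the
point $s=1$ is excluded if $\pi=\pi'$.
\end{prop}

\subsection{An identity for sieve weights}

For a finitely supported real function $w$ on the positive integers, define
\[
V_\pi^w(\bn)=\frac{\ell_\pi(n_1)\cdots\ell_\pi(n_\nu)}{\sqrt{\nu!}}
\sum_{I\subseteq\{1,\dots,\nu\}}(-1)^{|I|}w(n_I),\qquad n_I=\prod_{i\in I}n_i.
\]
The first factor is the exponential vector familiar from Fock space. The second
is the usual sieve sum over divisors, with $n_1,\dots,n_\nu$ treated as though
they were distinct primes. This device lets us handle higher prime powers on the
same footing as primes, which is why no form of the Ramanujan conjecture is
needed.

\begin{lem}
\label{lem:identity}
If $\re(s)>1$, then, with absolute convergence,
\[
\sum_{\bn}\frac{V_\pi^w(\bn)\overline{V_{\pi'}^{w'}(\bn)}}{|\bn|^s}
=L_{\pi,\pi'}(s)D(s),
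\]
where $D$ is the Dirichlet polynomial
\begin{equation}
\label{eqn:D}
D(s)=\sum_{a,b,c\geq1}\frac{\mu_{\pi,\pi'}(a)\mu_{\pi,\pi'}(b)
\lambda_{\pi,\pi'}(c)\,w(ac)w'(bc)}{(abc)^s}.
\end{equation}
\end{lem}

\begin{proof}
Put $f=\ell_\pi\overline{\ell_{\pi'}}$, and drop the subscripts on $\lambda$ and
$\mu$. In terms of Dirichlet convolution, \eqref{eqn:exp} says that
$\lambda=\sum_{\nu\geq0}f^{*\nu}/\nu!$ and
$\mu=\sum_{\nu\geq0}(-1)^\nu f^{*\nu}/\nu!$. The coefficient of $n^{-s}$ on the
left side of the identity is
\begin{equation}
\label{eqn:coefficient}
\sum_{\nu\geq0}\frac1{\nu!}\sum_{I,J\subseteq\{1,\dots,\nu\}}(-1)^{|I|+|J|}
\sum_{n_1\cdots n_\nu=n}f(n_1)\cdots f(n_\nu)\,w(n_I)w'(n_J).
\end{equation}
A pair $(I,J)$ splits $\{1,\dots,\nu\}$ into four parts: $I\setminus J$,
$J\setminus I$, $I\cap J$, and the rest. Let $\nu_1,\dots,\nu_4$ be their sizes,
and let $a,b,c,h$ be the products of the $n_i$ over them. Then $n_I=ac$,
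$n_J=bc$, and the sign is $(-1)^{\nu_1+\nu_2}$. The innermost sum in
\eqref{eqn:coefficient} equals
\[
\sum_{abch=n}f^{*\nu_1}(a)f^{*\nu_2}(b)f^{*\nu_3}(c)f^{*\nu_4}(h)\,w(ac)w'(bc),
\]
and exactly $\nu!/(\nu_1!\,\nu_2!\,\nu_3!\,\nu_4!)$ pairs $(I,J)$ give these
sizes. Summing over $\nu_1,\dots,\nu_4$, we find that \eqref{eqn:coefficient}
equals
\[
\sum_{abch=n}\mu(a)\mu(b)\lambda(c)\lambda(h)\,w(ac)w'(bc),
\]
which is the coefficient of $n^{-s}$ in $L_{\pi,\pi'}(s)D(s)$. Absolute
convergence follows from positivity when $(\pi,w)=(\pi',w')$, and then from the
Cauchy--Schwarz inequality in general.
\end{proof}

\subsection{The choice of weights}

When $(\pi,w)=(\pi',w')$, the quadratic form \eqref{eqn:D} is already diagonal:
\begin{equation}
\label{eqn:diagonal}
D(1+\eta)=\sum_c\frac{\lambda_{\pi,\pi}(c)}{c^{1+\eta}}
\Big(\sum_a\frac{\mu_{\pi,\pi}(a)w(ac)}{a^{1+\eta}}\Big)^2.
\end{equation}
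As in Selberg's sieve, we make the inner sum constant for $c\leq z$. Set
\[
G(x)=\sum_{n\leq x}\frac{\lambda_{\pi,\pi}(n)}{n^{1+\eta}},\qquad
w(n)=\frac{G(z/n)}{G(z)},\qquad V_{\pi,z}=V_\pi^w.
\]
Then $0\leq w\leq1$, $w(n)=0$ for $n>z$, and $V_{\pi,z}(\emptyset)=w(1)=1$.

\begin{lem}
\label{lem:weights}
If $z\geq H^2$, then $V_{\pi,z}$ satisfies \eqref{eqn:small}.
\end{lem}

\begin{proof}
Since $\mu_{\pi,\pi}$ is the Dirichlet inverse of $\lambda_{\pi,\pi}$, the inner
sum in \eqref{eqn:diagonal} is
\[
\frac1{G(z)}\sum_{an\leq z/c}
\frac{\mu_{\pi,\pi}(a)\lambda_{\pi,\pi}(n)}{(an)^{1+\eta}}
=\frac{\one_{c\leq z}}{G(z)}.
\]
Hence $D(1+\eta)=1/G(z)$. By Lemma \ref{lem:identity}, the left side of
\eqref{eqn:small} equals $L_{\pi,\pi}(1+\eta)/G(z)-1$. Put
$\varepsilon=2(H/z)^{\eta/2}$, so that $\varepsilon\leq2E^{-1/2}\leq\frac12$.
Rankin's trick and \eqref{eqn:doubling} give
\[
L_{\pi,\pi}(1+\eta)-G(z)\leq z^{-\eta/2}L_{\pi,\pi}(1+\eta/2)
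\leq\varepsilon L_{\pi,\pi}(1+\eta).
\]
Therefore $L_{\pi,\pi}(1+\eta)/G(z)-1\leq\varepsilon/(1-\varepsilon)
\leq2\varepsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sieve}}

It remains to prove \eqref{eqn:trivial} and \eqref{eqn:asymptotic}. The right
side of \eqref{eqn:small} is at most $1$, so the Cauchy--Schwarz inequality
gives
\begin{equation}
\label{eqn:two}
\sum_{\bn}\frac{|V_{\pi,z}(\bn)V_{\pi',z'}(\bn)|}{|\bn|^{1+\eta}}\leq2.
\end{equation}
This implies \eqref{eqn:trivial}, because $S_X$ involves only tuples with
$|\bn|\leq X$.

The Mellin transform of $\phi_X$, defined at first for $\re(u)>0$, is
\begin{equation}
\label{eqn:Mellin}
\widehat{\phi}_X(u)=\int_0^\infty\phi_X(x)x^{u-1}\,dx
=\frac{X^u}{u}\int_{-1}^0(-\phi'(y))H^{uy}\,dy.
\end{equation}
Its only pole is a simple one at $u=0$, with residue $1$. Integrating by parts
$j-1$ times and using $1/\log H\leq\eta$, we get
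\begin{equation}
\label{eqn:decay}
\widehat{\phi}_X(u)\ll_j\frac{\eta^{j-1}}{|u|^j}
\max\{X^{\re(u)},(X/H)^{\re(u)}\},\qquad j\geq1.
\end{equation}

Let $F=L_{\pi,\pi'}D$, with $D$ as in \eqref{eqn:D}. Let $r$ be the residue of
$F$ at $1$, so that $r=0$ unless $\pi=\pi'$. For the moment, allow
$-\frac12\leq\re(s)\leq\frac32$ and $|\im(s)|\leq2T$, with $s\neq1$ if
$\pi=\pi'$. By Lemma \ref{lem:identity} and Mellin inversion,
\[
S_X(s)=\frac1{2\pi i}\int_{\re(u)=2}F(u)\widehat{\phi}_X(u-s)\,du.
\]
We move the contour to $\re(u)=\frac12-k$ with $k=300$, as (2) and
\eqref{eqn:decay} permit. Every nonzero term of \eqref{eqn:D} has
$abc\leq zz'$, so on the new line
\[
|D(u)|\leq(zz')^{k+2}\sum_{a,b,c}
\frac{|\mu_{\pi,\pi'}(a)\mu_{\pi,\pi'}(b)\lambda_{\pi,\pi'}(c)|}{(abc)^{5/2}}
\leq\zeta(3/2)^{3M^2}\Big(\frac X{H^4}\Big)^{k+2}
\]
by (1). On that line we also have $\re(u-s)\leq1-k$ and
$1+|\im(u)|/T\ll|u-s|$. By Lemma \ref{lem:left} and \eqref{eqn:decay} with
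$j=M^2(k+1)+2$, the new integral is
\[
\ll H^{2k+2}\Big(\frac X{H^4}\Big)^{k+2}\Big(\frac XH\Big)^{1-k}
=\frac{X^3}{H^{k+7}}\leq\frac1H.
\]
Collecting the residues at $u=s$ and, if $\pi=\pi'$, at $u=1$, we obtain
\begin{equation}
\label{eqn:residues}
S_X(s)=F(s)+r\,\widehat{\phi}_X(1-s)+O(1/H).
\end{equation}

This formula also bounds $r$. Take $s=1+\eta$. Both $|S_X(1+\eta)|$ and
$|F(1+\eta)|$ are at most $2$ by \eqref{eqn:two}. On the other hand,
$|\widehat{\phi}_X(-\eta)|\geq X^{-\eta}/\eta$ by \eqref{eqn:Mellin}, since
$-\phi'$ is nonnegative and has integral $1$. Hence $r\ll\eta X^\eta$. For
$\re(s)\leq1$, we insert this bound and the case $j=2$ of \eqref{eqn:decay} into
\eqref{eqn:residues}, and \eqref{eqn:asymptotic} follows. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Consider any finite list $(\pi_1,\rho_1),\dots,(\pi_R,\rho_R)$ in which
$\pi_j\in\mathcal{F}_m(Q)$ and $\rho_j=\beta_j+i\gamma_j$ is a zero of
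$L(s,\pi_j\times\pi_0)$ with $\beta_j\geq1-\eta$ and $|\gamma_j|\leq T$. A pair
may be repeated up to the multiplicity of the zero. By (1), we have
$\beta_j\leq1$. We will show that $R\ll E^{260}$. Put
\[
V_0=V_{\tpi_0,H^{67}},\qquad V_j=V_{\pi_j,H^2}\quad(1\leq j\leq R),\qquad
X=H^{73},
\]
and
\[
U(\bn)=\sum_{j=1}^R\frac{V_j(\bn)}{|\bn|^{\rho_j}},\qquad
\Sigma=\sum_{\bn\neq\emptyset}U(\bn)\overline{V_0(\bn)}\,\phi_X(|\bn|).
\]

We first show that the zeros force $\Sigma$ to be large. Apply Proposition
\ref{prop:sieve} to $V_j$ and $V_0$ at $s=\rho_j$. The main term in
\eqref{eqn:asymptotic} vanishes because $L_{\pi_j,\tpi_0}(\rho_j)=0$, and
$X^{1+\eta-\beta_j}\leq X^{2\eta}=E^{146}$. We use \eqref{eqn:trivial} if
$\pi_j=\tpi_0$ and $|\gamma_j|\leq\eta$, and \eqref{eqn:asymptotic} in all other
cases. This gives
\[
\sum_{\bn}\frac{V_j(\bn)\overline{V_0(\bn)}}{|\bn|^{\rho_j}}\,\phi_X(|\bn|)
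\ll\frac1H+\one_{\pi_j=\tpi_0}\,E^{146}K(\gamma_j).
\]
The empty tuple contributes $1$ to the left side. Summing over $j$ and applying
\eqref{eqn:Linnik}, we find that $|R+\Sigma|\ll R/H+E^{147}$. Since $H$ is
large,
\begin{equation}
\label{eqn:lower}
R\ll|\Sigma|+E^{147}.
\end{equation}

Next we bound $\Sigma$ from above. By the Cauchy--Schwarz inequality and
\eqref{eqn:small} for $V_0$,
\begin{equation}
\label{eqn:CS}
|\Sigma|^2\leq4E^{-33}\sum_{\bn}|U(\bn)|^2|\bn|^{1+\eta}\phi_X(|\bn|)
=4E^{-33}\sum_{i,j=1}^RS_X^{i,j}(\rho_i+\overline{\rho_j}-1-\eta),
\end{equation}
where $S_X^{i,j}$ is the sum in Proposition \ref{prop:sieve} formed from $V_i$
and $V_j$. The point $s=\rho_i+\overline{\rho_j}-1-\eta$ satisfies
\[
-\tfrac12\leq1-3\eta\leq\re(s)\leq1-\eta,\qquad|\im(s)|\leq2T,\qquad
\frac{\eta^2}{|1-s|^2}\leq K(\gamma_i-\gamma_j).
\]
Both $V_i$ and $V_j$ have level $H^2$, so \eqref{eqn:asymptotic} holds with the
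length $H^8$ as well as with the length $X$, and the main terms agree. We
subtract the two formulas and bound the shorter sum by \eqref{eqn:trivial}:
\[
S_X^{i,j}(s)=S_{H^8}^{i,j}(s)
+O\big(1+\one_{\pi_i=\pi_j}X^{4\eta}K(\gamma_i-\gamma_j)\big)
\ll E^{32}+\one_{\pi_i=\pi_j}E^{292}K(\gamma_i-\gamma_j).
\]
By \eqref{eqn:Linnik}, the double sum in \eqref{eqn:CS} is therefore
$\ll E^{32}R^2+E^{293}R$. Combining this with \eqref{eqn:lower}, we arrive at
\[
R^2\ll\frac{R^2}{E}+E^{260}R+E^{294}.
\]
If $E_0$ is large enough, the first term on the right can be absorbed into the
left side, and so $R\ll E^{260}$. The list was arbitrary, so under the
assumption \eqref{eqn:large} we have proved that
\begin{equation}
\label{eqn:final}
\sum_{\pi\in\mathcal{F}_m(Q)}N_{\pi\times\pi_0}(1-\eta,T)\ll H^{260\eta}.
\end{equation}

Finally, fix $E_0=E_0(M)$ and let $1/2\leq\sigma\leq1$. Replacing $T$ by $E_0T$
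affects only the implied constant in Theorem \ref{thm:main}, so we may assume
that $T\geq E_0$. Take
\[
\eta=\max\Big\{1-\sigma,\ \frac{\log E_0}{\log H}\Big\}.
\]
Since $H\geq T^2\geq E_0^2$, we have $0<\eta\leq1/2$, and \eqref{eqn:large}
holds. Moreover, $1-\eta\leq\sigma$ and $H^\eta\leq E_0H^{1-\sigma}$. Thus
\eqref{eqn:final} gives
\[
\sum_{\pi\in\mathcal{F}_m(Q)}N_{\pi\times\pi_0}(\sigma,T)\ll_M
H^{260(1-\sigma)}=(qT)^{520M^2(1-\sigma)}.
\]
This is the bound in Theorem \ref{thm:main}. It implies \eqref{eqn:BTZ} because
$q\leq C(\pi_0)Q$ and $M\leq m_0m$. \qed

\end{document}
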